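\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand*{\comp}{\mathcal{C}}
\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\qsum}{\sideset{}{^q}\sum}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\supp}{supp}

\title{Cliques are extremal for the random cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt two devices, a random cluster expansion with weighted components and an induction on boundary conditions, to a problem in extremal graph theory.
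We prove that for every real $q\ge1$ and at every temperature, the clique $K_{d+1}$ maximizes the random cluster partition function per vertex among $d$-regular graphs.
This was known for integer $q$, and it settles a conjecture of Carlson, Davies, Fraiman, Kolla, Potukuchi, and Yap.
The inequality holds for arbitrary degree sequences, reverses for $q\le1$, and extends to the Tutte polynomial on the whole region $x>1$, $y\ge0$.
We also prove the companion conjecture for triangle-free graphs of maximum degree $\Delta\ge3$ when $q\ge\Delta^3$.
\end{abstract}

\section{Introduction}

Bounds on a partition function in terms of the degrees of the underlying graph are a recurring need in approximate counting.
They control the weights of polymers, and so help to decide whether a cluster expansion converges.
For spin systems there is a well-developed theory of such bounds, in which the extremal graphs are usually cliques or complete bipartite graphs.
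The random cluster model with a non-integer parameter $q$ has remained outside this theory.
The known proofs condition on the color of a vertex, and this model has no set of colors to condition on.

The main contribution of this paper is a way around that difficulty, which yields the sharp clique bound for every real $q>0$.
We first define the model and describe the problem.

\begin{definition}
Let $G=(V,E)$ be a graph, always finite and simple, and write $d_v$ for the degree of $v$.
For $F\subseteq E$, let $\comp(F)$ be the set of vertex sets of the components of $(V,F)$, and let $k(F)=|\comp(F)|$.
For real $q>0$ and $w\ge1$, the \emph{random cluster partition function} is
\[
Z(G;q,w):=\sum_{F\subseteq E}(w-1)^{|F|}q^{k(F)}\,.
\]
We write $Z(G)$ when the parameters are understood.
\end{definition}

When $q$ is a positive integer, $Z(G)$ is the partition function of the ferromagnetic Potts model: a sum over all $q$-colorings of $V$, in which each monochromatic edge contributes a factor $w$.
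In this case Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ20} proved that every graph satisfies
\begin{equation}\label{eq:clique}
Z(G)\le\prod_{v\in V}Z(K_{d_v+1})^{1/(d_v+1)}\,,
\end{equation}
and that every triangle-free graph without isolated vertices satisfies
\begin{equation}\label{eq:biclique}
Z(G)\le\prod_{uv\in E}Z(K_{d_u,d_v})^{1/(d_ud_v)}\,.
\end{equation}
Carlson, Davies, Fraiman, Kolla, Potukuchi, and Yap~\cite{CDFKPY22} used these bounds in their algorithms for the Potts model on expanders.
They identified the lack of such bounds for non-integer $q$ as one of the reasons why their method is confined to the Potts model, and they made two conjectures, one for cliques and one for complete bipartite graphs.
We formulate the first for arbitrary degree sequences.

\begin{conjecture*}[Clique conjecture]
The bound~\eqref{eq:clique} holds for all real $q\ge1$ and $w\ge1$.
\end{conjecture*}

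Our first result proves the conjecture, and also determines what happens for $q<1$.

\begin{theorem}\label{thm:main,clique}
Let $G$ be a graph and let $w\ge1$.
Then~\eqref{eq:clique} holds for every real $q\ge1$, and the reverse inequality holds for $0<q\le1$.
If $w>1$ and $q\ne1$, there is equality if and only if $G$ is a disjoint union of cliques.
\end{theorem}

The proof does not need the random cluster weights to be positive.
Recall that the \emph{Tutte polynomial} is
\[
T(G;x,y):=\sum_{F\subseteq E}(x-1)^{k(F)-k(E)}(y-1)^{|F|-|V|+k(F)}\,,
\]
and put $Y(G):=(x-1)^{k(E)}T(G;x,y)$.

\begin{theorem}\label{thm:main,tutte}
Let $x>1$ and $y\ge0$, and let $G$ be a graph. If $(x-1)(y-1)\ge1$ then
\[
Y(G)\le\prod_{v\in V}Y(K_{d_v+1})^{1/(d_v+1)}\,,
\]
and if $(x-1)(y-1)\le1$ then the reverse inequality holds.
If $(x-1)(y-1)\ne1$, there is equality if and only if $G$ is a disjoint union of cliques.
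\end{theorem}

The second conjecture of~\cite{CDFKPY22} asks for the triangle-free bound with real $q$.
We do not settle it in full.
We prove it when $q$ is polynomially large in the maximum degree, which is the regime of the low-temperature algorithm in~\cite{CDFKPY22}.

\begin{theorem}\label{thm:main,biclique}
Let $\Delta\ge3$ be an integer, and let $q\ge\Delta^3$ and $w\ge1$ be real.
Then~\eqref{eq:biclique} holds for every triangle-free graph of maximum degree at most $\Delta$ without isolated vertices.
\end{theorem}

To show the range of these results, we record some consequences.
Write $\mathrm{F}(G)$ for the number of acyclic subsets of $E$.
Write $\kappa_p(G)$ for the expected number of components when each edge of $G$ is kept independently with probability $p$.

\begin{corollary}\label{cor:forests}
For every graph $G$ and every $p\in[0,1]$,
\[
\mathrm{F}(G)\ge\prod_{v\in V}\mathrm{F}(K_{d_v+1})^{1/(d_v+1)}
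\qquad\text{and}\qquad
\kappa_p(G)\le\sum_{v\in V}\frac{\kappa_p(K_{d_v+1})}{d_v+1}\,.
\]
\end{corollary}

\begin{corollary}\label{cor:maxdeg}
Let $G$ have $n$ vertices, $m$ edges, and maximum degree at most $\Delta$, where $\Delta\ge1$. For all real $q\ge1$ and $w\ge1$,
\[
Z(G)\le q^{n-2m/\Delta}\,Z(K_{\Delta+1})^{2m/(\Delta(\Delta+1))}\,.
\]
If $G$ is triangle-free, $\Delta\ge3$, and $q\ge\Delta^3$, then $Z(G)\le q^{n-2m/\Delta}\,Z(K_{\Delta,\Delta})^{m/\Delta^2}$.
\end{corollary}

Two devices in our proofs have counterparts in the work of Coulson, Davies, Kolla, Patel, and Regts~\cite{CDKPR20} on Unique Games.
They write the partition function of a constraint system as a random cluster sum, in which each component is weighted by the number of its satisfying assignments.
Separately, they control the partition function by an induction over boundary conditions, in which a vertex of fixed color is split into pendant copies.
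In our proofs the two devices appear together.
A boundary condition only changes the weights of components, so it makes sense for real $q$, and the induction can be run on the random cluster sum itself.

What does not survive is the sum over the color of a vertex, because a color that has not yet been used gets negative weight once more than $q$ colors are in use.
The new idea behind Theorems~\ref{thm:main,clique} and~\ref{thm:main,tutte} is to use a single color, and to replace that sum by a \emph{maximum principle}.
We pass to the worst boundary condition, where first-order optimality supplies the one inequality that the induction needs.
For Theorem~\ref{thm:main,biclique} we keep the sum, and avoid new colors by reusing a color that does not occur nearby.

\subsection{Paper organization}

After a review of related work, Section~\ref{sec:boundary} introduces boundary conditions for real $q$, states stronger versions of our theorems that allow them, and deduces the main results.
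Section~\ref{sec:max} contains the maximum principle and Section~\ref{sec:colors} treats triangle-free graphs; neither depends on the other.
Section~\ref{sec:conc} describes what remains open and where the methods stop.
Corollary~\ref{cor:maxdeg} is proved in Appendix~\ref{app:maxdeg}.

\subsection{Related work}

Kahn~\cite{Kahn01} showed that $K_{d,d}$ maximizes the number of independent sets per vertex among $d$-regular bipartite graphs, and Zhao~\cite{Zhao10} removed the bipartite hypothesis.
Galvin and Tetali~\cite{GT04} extended Kahn's theorem to all spin systems on bipartite graphs.
Cohen, Perkins, and Tetali~\cite{CPT17} showed that the maximizer for the Widom--Rowlinson model is the clique.
See~\cite{Zhao17} for a survey.

The closest earlier work is that of Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ20}.
They prove~\eqref{eq:clique} for every spin system with a positive semidefinite interaction matrix, and~\eqref{eq:biclique} for every spin system.
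We take from them the form of both inductive statements, in which each clique or complete bipartite graph inherits vertex weights from $G$.
The H\"older arguments in Section~\ref{sec:colors} are also theirs, and our task there is to make them valid for real $q$.
The argument of Section~\ref{sec:max} is different from theirs even when $q$ is an integer.

For real $q$ the opposite extreme is better understood.
Bencs, Borb\'enyi, and Csikv\'ari~\cite{BBC23} determined the infimum of $Z(G)^{1/|V|}$ over $d$-regular graphs for all real $q\ge2$, and showed that graphs of large girth approach it; see also Ruozzi~\cite{Ruozzi13}.
Theorem~\ref{thm:main,clique} supplies the maximum.
Bencs and Csikv\'ari~\cite{BC22} found the large-girth limit of the Tutte polynomial for $x\ge1$ and $0\le y\le1$.
At the point $(x,y)=(2,0)$, the inequality in Theorem~\ref{thm:main,tutte} is the lower bound of Goddard, Kenyon, King, and Schulman~\cite{GKKS93} on the number of acyclic orientations.
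The distinction between integer and real $q$ also appears in algorithms for random regular graphs, as discussed by Blanca, Gheissari, Park, and Zhang~\cite{BGPZ26}.

The tools we share with~\cite{CDKPR20} have a longer history.
The random cluster expansion is due to Fortuin and Kasteleyn~\cite{FK72}, and its version with external fields is studied in~\cite{BBCK00}.
The use of inductions on restricted partition functions to prove zero-freeness was developed by Barvinok~\cite{Barvinok16} and by Bencs, Davies, Patel, and Regts~\cite{BDPR21}.

\section{Bounding a partition function with boundary conditions}\label{sec:boundary}

In the Potts model, a neighbor of $u$ with fixed color $c$ multiplies the weight of the color $c$ at $u$ by $w$.
We therefore describe boundary conditions by vertex weights.
The colors are the elements of $\NN=\{1,2,\dotsc\}$, whatever the value of $q$, and $[J]=\{1,\dotsc,J\}$.

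\begin{definition}\label{def:Z}
A \emph{field} is a function $\alpha:\NN\to\RR$ whose \emph{support} $\supp\alpha:=\{c:\alpha(c)\ne1\}$ is finite.
A \emph{boundary condition} on $G$ is a family $\lambda=(\lambda_v)_{v\in V}$ of fields.
For $C\subseteq V$ put $\lambda_C(c):=\prod_{v\in C}\lambda_v(c)$. For real $q$ and $w$ define
\[
\sat_\lambda(C):=q+\sum_{c\in\NN}\bigl(\lambda_C(c)-1\bigr)\,,
\qquad
Z_\lambda(G):=\sum_{F\subseteq E}(w-1)^{|F|}\prod_{C\in\comp(F)}\sat_\lambda(C)\,.
\]
The graph with no vertices has $Z_\lambda=1$.
\end{definition}

If $q$ is a positive integer and all supports lie in $[q]$, then $\sat_\lambda(C)$ is the total weight of the $q$ constant colorings of $C$.
If all fields are identically $1$, then $Z_\lambda(G)=Z(G)$.

For a field $\alpha$ and a color $c$, let $\alpha^c$ be the field obtained by multiplying $\alpha(c)$ by $w$.
For $v\in V$, let $\lambda^{v,c}$ be the boundary condition on $G-v$ that has the field $(\lambda_u)^c$ at each neighbor $u$ of $v$, and agrees with $\lambda$ elsewhere.
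The next lemma says that this operation amounts to giving the color $c$ to the whole component of $v$.

\begin{lemma}\label{lem:fix}
Let $C_v$ denote the member of $\comp(F)$ that contains $v$. For every color $c$,
\[
Z_{\lambda^{v,c}}(G-v)=\sum_{F\subseteq E}(w-1)^{|F|}\,\lambda_{C_v\setminus\{v\}}(c)\prod_{C\in\comp(F)\setminus\{C_v\}}\sat_\lambda(C)\,.
\]
\end{lemma}

\begin{proof}
On the right-hand side, fix the set $F'$ of edges of $F$ that avoid $v$, and sum over the edges at $v$.
This sum factorizes over the components $C$ of $(V\setminus\{v\},F')$.
Suppose that $C$ contains $b$ neighbors of $v$.
If none of the corresponding $b$ edges is in $F$, then $C$ contributes $\sat_\lambda(C)$.
Otherwise $C\subseteq C_v$ and it contributes $\lambda_C(c)$, and the nonempty subsets of the $b$ edges have total weight $w^b-1$.
The factor for $C$ is therefore
\[
\sat_\lambda(C)+(w^b-1)\lambda_C(c)=\sat_{\lambda^{v,c}}(C)\,.
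\]
Multiplying by $(w-1)^{|F'|}$ and summing over $F'$ gives the left-hand side.
\end{proof}

For cliques we only use the color $1$, and we change variables so as to include the case $y\le1$.
Given $x>1$ and $y\ge0$, put
\[
q=(x-1)(y-1)\,,\qquad w=y\,,\qquad I=\{t\ge0:1+(y-1)t\ge0\}\,.
\]
The set $I$ is an interval containing $[0,1]$.
It is mapped into itself by $t\mapsto1+yt$, because
\begin{equation}\label{eq:shift}
1+(y-1)(1+yt)=y\bigl(1+(y-1)t\bigr)\,.
\end{equation}
For $s\in\RR^V$ and $C\subseteq V$ let
\[
s_C:=\sum_{\emptyset\ne A\subseteq C}(y-1)^{|A|-1}\prod_{v\in A}s_v\,,
\quad\text{so that}\quad
1+(y-1)s_C=\prod_{v\in C}\bigl(1+(y-1)s_v\bigr)\,,
\]
and define
\[
Y(G,s):=\sum_{F\subseteq E}(y-1)^{|F|-|V|+k(F)}\prod_{C\in\comp(F)}(x-1+s_C)\,.
\]
This is a polynomial in $x$, $y$, and $s$, and $Y(G,0)=Y(G)$.
If $\lambda_v(1)=1+(y-1)s_v$ and $\lambda_v(c)=1$ for $c\ne1$, then $\sat_\lambda(C)=(y-1)(x-1+s_C)$, and hence
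\begin{equation}\label{eq:YZ}
Z_\lambda(G)=(y-1)^{|V|}\,Y(G,s)\,.
\end{equation}
For a number $t$, we write $Y(K_m,t)$ for the value of $Y(K_m,s)$ when every coordinate of $s$ is $t$.

Our main results are special cases of the following two theorems, proved in Sections~\ref{sec:max} and~\ref{sec:colors}.

\begin{theorem}\label{thm:bc,clique}
Let $x>1$, $y\ge0$, and $q=(x-1)(y-1)$.
For every graph $G$ and every $s\in I^V$ we have $Y(G,s)>0$. If $q\ge1$ then
\[
Y(G,s)\le\prod_{v\in V}Y(K_{d_v+1},s_v)^{1/(d_v+1)}\,,
\]
and if $q\le1$ then the reverse inequality holds.
If $q\ne1$ and there is equality at $s=0$, then $G$ is a disjoint union of cliques.
\end{theorem}

For integers $a,b\ge0$ and fields $\alpha,\beta$, let $B_{a,b}(\alpha,\beta)$ be the value of $Z_\lambda(K_{a,b})$ when the $a$ vertices on one side have the field $\alpha$ and the $b$ vertices on the other side have the field $\beta$.
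Write $\|\alpha\|:=q+\sum_c(\alpha(c)-1)$ for the partition function of a single vertex, and put
\[
\Phi_\lambda(G):=\prod_{v:\,d_v=0}\|\lambda_v\|\;\prod_{uv\in E}B_{d_v,d_u}(\lambda_u,\lambda_v)^{1/(d_ud_v)}\,.
\]
The factor for an edge does not depend on the order of its endpoints.

\begin{theorem}\label{thm:bc,biclique}
Let $\Delta\ge3$ be an integer, let $q\ge\Delta^3$ and $w\ge1$ be real, and put $J=\lfloor q\rfloor$.
Let $G$ be triangle-free, and let $\lambda$ be a boundary condition such that every $v\in V$ satisfies
\begin{equation}\label{eq:admissible}
\lambda_v(c)\ge1\ \text{for all }c\,,\qquad \supp\lambda_v\subseteq[J]\,,\qquad d_v+|\supp\lambda_v|\le\Delta\,.
\end{equation}
Then $Z_\lambda(G)\le\Phi_\lambda(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main,tutte}]
Take $s=0$ in Theorem~\ref{thm:bc,clique}.
Since $Y$ is multiplicative over components, disjoint unions of cliques give equality.
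\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main,clique}]
If $w=1$, both sides of~\eqref{eq:clique} equal $q^{|V|}$.
Otherwise apply Theorem~\ref{thm:main,tutte} with $y=w$ and $x=1+q/(w-1)$.
By~\eqref{eq:YZ} at $s=0$, each side of~\eqref{eq:clique} is $(w-1)^{|V|}$ times the corresponding side in that theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main,biclique}]
Take all fields identically $1$ in Theorem~\ref{thm:bc,biclique}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forests}]
The first inequality is Theorem~\ref{thm:main,tutte} at $(x,y)=(2,1)$.
For the second, let $p<1$ and $w=1/(1-p)$.
Then $w^{-|E|}Z(G)$ is the expectation of $q^{k(F)}$ when each edge is kept with probability $p$.
So~\eqref{eq:clique} is an equality at $q=1$, where the derivative of $\log Z(G)$ with respect to $q$ is $\kappa_p(G)$.
Comparing the logarithmic derivatives of the two sides at $q=1$ gives the claim, and the case $p=1$ follows by continuity.
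\end{proof}

\section{A maximum principle}\label{sec:max}

Throughout this section $x>1$ and $y\ge0$ are fixed, and $q=(x-1)(y-1)$.
For $s\in I^V$ and $v\in V$, define $s^v\in I^{V\setminus\{v\}}$ by $s^v_u=1+ys_u$ if $u$ is a neighbor of $v$, and $s^v_u=s_u$ otherwise.
We write $\partial_v$ for the partial derivative with respect to $s_v$.

We need three properties of $Y$.
The third has a simple meaning in the Potts model: a boundary condition that favors the color $1$ cannot make the probability of that color at any vertex smaller than $1/q$.

\begin{lemma}\label{lem:Y}
Let $G$ be a graph and let $s\in I^V$.
\begin{enumerate}
\item\label{itm:pos} We have $Y(G,s)>0$.
\item\label{itm:der} For every vertex $v$ we have $\partial_vY(G,s)=Y(G-v,s^v)$.
\item\label{itm:bdry} If $s_v=0$, then
\[
\partial_v\log Y(G,s)=\frac{1+(q-1)\theta}{x-1}
\]
for some $\theta\ge0$.
We can take $\theta=0$ if $s=0$, and $\theta>0$ if $s_u>0$ for some neighbor $u$ of $v$.
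\end{enumerate}
\end{lemma}

For $d\ge0$ and $t\in I$ put $f_d(t):=\frac1{d+1}\log Y(K_{d+1},t)$.
Theorem~\ref{thm:bc,clique} is a statement about the sign of
\[
R(G,s):=\log Y(G,s)-\sum_{v\in V}f_{d_v}(s_v)\,.
\]
Its partial derivatives are $\partial_vR=p_v-\pi_v$, where
\[
p_v:=\partial_v\log Y(G,s)\qquad\text{and}\qquad\pi_v:=f_{d_v}'(s_v)\,.
\]
By symmetry, $f_d'(t)$ is the logarithmic derivative of $Y(K_{d+1},\cdot)$ at $(t,\dotsc,t)$ with respect to any one coordinate.
Lemma~\ref{lem:Y} therefore shows that $p_v$ and $\pi_v$ are positive, and that
\begin{equation}\label{eq:f0}
f_d'(0)=\frac1{x-1}\qquad\text{for every }d\ge0\,.
\end{equation}
The induction rests on the following exact identity.

\begin{lemma}\label{lem:identity}
For every graph $G$ and every $s\in I^V$,
\[
|V|\,R(G,s)=\sum_{v\in V}R(G-v,s^v)+\sum_{v\in V}\log\frac{\pi_v}{p_v}\,.
\]
\end{lemma}

We deduce the theorem first, and prove the two lemmas afterwards.

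\subsection{Proof of Theorem~\ref{thm:bc,clique}}

Positivity is Lemma~\ref{lem:Y}(\ref{itm:pos}).
Let $\sigma\in\{1,-1\}$ satisfy $\sigma(q-1)\ge0$; if $q=1$, either sign may be used.
We prove by induction on $|V|$ that
\begin{equation}\label{eq:sign}
\sigma R(G,s)\le0\qquad\text{for all }s\in I^V\,.
\end{equation}
If $V$ is empty then $R=0$, so suppose that $V$ is nonempty.

Every point of $I^V$ lies in a cube $[0,M]^V$ with $M\in I$.
Fix such a cube, and let $s$ be a point of it at which the continuous function $\sigma R(G,\cdot)$ is largest.
It suffices to prove~\eqref{eq:sign} at this point.
We claim that there
\begin{equation}\label{eq:firstorder}
\sigma(p_v-\pi_v)\ge0\qquad\text{for every }v\in V\,.
\end{equation}
If $s_v>0$, then we can decrease $s_v$ without leaving the cube, so maximality gives $\sigma\,\partial_vR\ge0$, which is~\eqref{eq:firstorder}.
If $s_v=0$, then Lemma~\ref{lem:Y}(\ref{itm:bdry}) and~\eqref{eq:f0} give
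\begin{equation}\label{eq:boundary}
\sigma(p_v-\pi_v)=\frac{\sigma(q-1)\theta}{x-1}\ge0\,.
\end{equation}
This proves the claim.

By~\eqref{eq:firstorder}, we have $\sigma\log(\pi_v/p_v)\le0$ for every $v$.
We also have $\sigma R(G-v,s^v)\le0$, because the induction hypothesis applies on the whole of $I^{V\setminus\{v\}}$.
Lemma~\ref{lem:identity} now gives $\sigma R(G,s)\le0$, which completes the induction.

Finally, suppose that $q\ne1$ and $R(G,0)=0$.
At $s=0$ we have $p_v=\pi_v=1/(x-1)$ for every $v$.
So Lemma~\ref{lem:identity} and~\eqref{eq:sign} force $R(G-v,0^v)=0$ for every $v$, where $0^v$ is the indicator vector of the neighborhood of $v$.
If $G$ is not a disjoint union of cliques, it has distinct nonadjacent vertices $v$ and $z$ with a common neighbor $u$.
The vector $0^v$ has the coordinate $0$ at $z$ and the coordinate $1$ at $u$.
Hence~\eqref{eq:boundary}, applied to the vertex $z$ of $G-v$, holds with $\theta>0$ and is strict.
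Increasing the coordinate at $z$ slightly then makes $\sigma R(G-v,\cdot)$ positive, contradicting~\eqref{eq:sign}.
\qed

\subsection{Proof of Lemma~\ref{lem:Y}}

For nonempty $C\subseteq V$ let
\[
\tau(C):=\sum_{\substack{F\subseteq E(G[C])\\(C,F)\text{ connected}}}(y-1)^{|F|-|C|+1}\,.
\]
This is $T(G[C];1,y)$ if $G[C]$ is connected, and zero otherwise.
The Tutte polynomial has nonnegative coefficients~\cite{Tutte54}, so $\tau(C)\ge0$.

We also have $s_C\ge0$.
Indeed, $1+(y-1)s_C$ is a product of numbers that are at least $1$ if $y>1$, and that lie in $[0,1]$ if $y<1$.
If $y=1$, then $s_C=\sum_{v\in C}s_v$.

Grouping the edge sets $F$ according to $\comp(F)$ gives
\begin{equation}\label{eq:partitions}
Y(G,s)=\sum_{\mathcal P}\prod_{C\in\mathcal P}\tau(C)(x-1+s_C)\,,
\end{equation}
where $\mathcal P$ runs over the partitions of $V$.
Every term is nonnegative, and the partition into singletons gives a positive term.
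This proves~(\ref{itm:pos}).

For~(\ref{itm:der}), note that $\lambda_v(1)$ enters a term of $Z_\lambda(G)$ only through $\sat_\lambda(C_v)$, whose derivative with respect to $\lambda_v(1)$ is $\lambda_{C_v\setminus\{v\}}(1)$.
By Lemma~\ref{lem:fix},
\[
\frac{\partial Z_\lambda(G)}{\partial\lambda_v(1)}=Z_{\lambda^{v,1}}(G-v)\,.
\]
If $\lambda$ corresponds to $s$ as in~\eqref{eq:YZ}, then $\lambda^{v,1}$ corresponds to $s^v$ by~\eqref{eq:shift}.
So~\eqref{eq:YZ} gives~(\ref{itm:der}) for $y\ne1$.
Both sides are polynomials, so it holds for $y=1$ too.

For~(\ref{itm:bdry}), separate the part containing $v$ in~\eqref{eq:partitions} to obtain
\[
Y(G,s)=\sum_{C\ni v}\tau(C)(x-1+s_C)\,Y(G-C,s)\,,
\]
where $s$ is restricted to $V\setminus C$ in the last factor.
For $v\in C$ we have
\[
\partial_vs_C=\prod_{u\in C\setminus\{v\}}\bigl(1+(y-1)s_u\bigr)\,,
\]
which equals $1+(y-1)s_C$ when $s_v=0$.
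In that case $(x-1)\partial_vs_C=x-1+qs_C$, and so
\[
(x-1)\,\partial_vY(G,s)=Y(G,s)+(q-1)\sum_{C\ni v}\tau(C)\,s_C\,Y(G-C,s)\,.
\]
Let $\theta$ be the last sum divided by $Y(G,s)$.
Its terms are nonnegative, and they all vanish if $s=0$.
If $u$ is a neighbor of $v$ with $s_u>0$, then $C=\{u,v\}$ has $\tau(C)=1$ and $s_C=s_u$, so $\theta>0$.
\qed

\subsection{Proof of Lemma~\ref{lem:identity}}

For each vertex $u$ with $d_u\ge1$ put
\[
\psi_u:=f_{d_u-1}(1+ys_u)-f_{d_u}(s_u)\,,
\]
and put $\psi_u:=0$ if $u$ is isolated.
When we pass from $(G,s)$ to $(G-v,s^v)$, each neighbor $u$ of $v$ loses one edge and its coordinate becomes $1+ys_u$.
So its term in the sum $\sum_uf_{d_u}(s_u)$ changes by $\psi_u$.
The term of $v$ disappears, and the others are unchanged.
Since $p_v=Y(G-v,s^v)/Y(G,s)$ by Lemma~\ref{lem:Y}(\ref{itm:der}), we obtain
\begin{equation}\label{eq:step}
R(G,s)-R(G-v,s^v)=-\log p_v-f_{d_v}(s_v)+\sum_{u\sim v}\psi_u\,.
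\end{equation}
The same part of Lemma~\ref{lem:Y}, applied to a clique, gives $\pi_v=Y(K_{d_v},1+ys_v)/Y(K_{d_v+1},s_v)$.
Taking logarithms,
\[
\log\pi_v=d_v\psi_v-f_{d_v}(s_v)\,.
\]
This includes the case $d_v=0$, in which the numerator is $1$.
Substituting into~\eqref{eq:step} gives
\[
R(G,s)=R(G-v,s^v)+\log\frac{\pi_v}{p_v}+\sum_{u\sim v}(\psi_u-\psi_v)\,.
\]
Now sum over $v$. The two contributions of each edge to the last term cancel.
\qed

\section{Summing over a real number of colors}\label{sec:colors}

We turn to Theorem~\ref{thm:bc,biclique}.
Throughout this section $\Delta\ge3$, $q\ge\Delta^3$, and $w\ge1$, and all fields take values in $[1,\infty)$.
In particular $\sat_\lambda(C)\ge q$, so every partition function that occurs is positive.

We first give a meaning to a sum over $q$ colors, by the polynomial interpolation familiar from the chromatic polynomial.
Let $A\subset\NN$ be finite.
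A function $g:\NN^\ell\to\RR$ is \emph{$A$-symmetric} if it is unchanged whenever one permutation of $\NN$ that fixes $A$ pointwise is applied to all of its arguments.
For $\ell=1$ this means that $g$ takes a constant value $g_*$ outside $A$, and we define
\begin{equation}\label{eq:qsum}
\qsum_c g(c):=\sum_{c\in A}g(c)+(q-|A|)\,g_*\,.
\end{equation}
This is linear in $g$ and does not depend on the choice of $A$.
For example, $\sat_\lambda(C)$ is the sum of $\lambda_C$.

Fixing some arguments of an $A$-symmetric function gives an $A'$-symmetric function of the others, where $A'$ consists of $A$ and the fixed values.
Summing over one argument gives an $A$-symmetric function of the others.
So these sums can be iterated.

\begin{lemma}\label{lem:qsum}
The iterated sum of an $A$-symmetric function on $\NN^\ell$ does not depend on the order of summation.
If $|A|+\ell\le q+1$, then it is integration against a nonnegative measure on a finite set.
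In that case it is monotone and satisfies H\"older's inequality on $A$-symmetric functions.
\end{lemma}

\begin{proof}
The permutations fixing $A$ pointwise have finitely many orbits $O$ on $\NN^\ell$, and an $A$-symmetric function $g$ has a constant value $g(O)$ on each.
Let $j(O)$ be the number of distinct colors outside $A$ in a tuple from $O$.
We claim that, in any order, the iterated sum is
\[
\sum_O g(O)\prod_{i=0}^{j(O)-1}(q-|A|-i)\,.
\]
With $g$ held fixed, both expressions are polynomials in $q$.
For all large integers $q$, both equal the ordinary sum of $g$ over $[q]^\ell$.
This proves the claim.
The weights are nonnegative if $|A|+\ell\le q+1$, because $j(O)\le\ell$.
\end{proof}

Multiplying the identity in Lemma~\ref{lem:fix} by $\lambda_v(c)$ and summing over $c$ restores the factor $\sat_\lambda(C_v)$. Thus
\begin{equation}\label{eq:condition}
Z_\lambda(G)=\qsum_c\lambda_v(c)\,Z_{\lambda^{v,c}}(G-v)\,.
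\end{equation}

Our other ingredient is the local inequality of~\cite{SSSZ20}.
It remains true for real $q$ because its proof involves only $O(\Delta)$ colors.

\begin{lemma}\label{lem:local}
Let $a,b,m$ be integers with $1\le b\le a\le\Delta$ and $2\le m\le\Delta$.
Let $\alpha,\beta,\gamma$ be fields whose supports each have size at most $\Delta$. Then
\[
\qsum_c\alpha(c)\,B_{b,m-1}(\beta^c,\gamma)^{a/b}
\le B_{a,m}(\beta,\alpha)^{1/m}\,B_{b,m}(\beta,\gamma)^{a(m-1)/(bm)}\,.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:bc,biclique}}

We use induction on $|V|$.
If $G$ has no edges then $Z_\lambda(G)=\Phi_\lambda(G)$.
Otherwise let $v$ be a vertex of maximum degree, and put $a=d_v\ge1$.
Let $A\subseteq[J]$ be the union of the supports of the fields at distance at most $2$ from $v$.
There are at most $\Delta^2+1$ vertices within this distance, and none is isolated. So~\eqref{eq:admissible} gives
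\[
|A|\le(\Delta^2+1)(\Delta-1)<\Delta^3\le J\,.
\]

Since $G$ is triangle-free, the neighborhood $N(v)$ is an independent set.
Passing from $(G,\lambda)$ to $(G-v,\lambda^{v,c})$ changes degrees and fields only on $N(v)$.
We can therefore write
\[
\Phi_\lambda(G)=P\prod_{u\sim v}P_u
\qquad\text{and}\qquad
\Phi_{\lambda^{v,c}}(G-v)=P\prod_{u\sim v}Q_u(c)\,,
\]
where $P$ accounts for the isolated vertices of $G$ and the edges that avoid $N(v)$.
For a neighbor $u$ of $v$ with $d_u=m$, the remaining factors are
\begin{align*}
P_u&=B_{a,m}(\lambda_u,\lambda_v)^{1/(am)}\prod_{z\in N(u)\setminus\{v\}}B_{d_z,m}(\lambda_u,\lambda_z)^{1/(d_zm)}\,,\\
Q_u(c)&=
\begin{cases}
\displaystyle\prod_{z\in N(u)\setminus\{v\}}B_{d_z,m-1}\bigl((\lambda_u)^c,\lambda_z\bigr)^{1/(d_z(m-1))}&\text{if }m\ge2,\\[2ex]
\|(\lambda_u)^c\|&\text{if }m=1.
\end{cases}
\end{align*}
Partition functions are invariant under renaming colors, so each factor of each $Q_u$ is an $A$-symmetric function of $c$.

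We first show that
\begin{equation}\label{eq:child}
Z_{\lambda^{v,c}}(G-v)\le\Phi_{\lambda^{v,c}}(G-v)\qquad\text{for every }c\in\NN\,.
\end{equation}
If $c\in[J]$, then $\lambda^{v,c}$ satisfies~\eqref{eq:admissible} on $G-v$, so this is the induction hypothesis.
If $c>J$, choose a color $j\in[J]\setminus A$.
We have $\lambda_C(c)=1\le\lambda_C(j)$ for every $C\subseteq V$. Lemma~\ref{lem:fix} and the induction hypothesis give
\[
Z_{\lambda^{v,c}}(G-v)\le Z_{\lambda^{v,j}}(G-v)\le\Phi_{\lambda^{v,j}}(G-v)=\Phi_{\lambda^{v,c}}(G-v)\,,
\]
where the equality holds because neither $j$ nor $c$ lies in $A$.
This proves~\eqref{eq:child}.

Both sides of~\eqref{eq:child} are $[J]$-symmetric functions of $c$, as is $\lambda_v$, and $J\le q$.
By~\eqref{eq:condition}, Lemma~\ref{lem:qsum}, and H\"older's inequality with $a$ factors,
\[
Z_\lambda(G)\le P\qsum_c\lambda_v(c)\prod_{u\sim v}Q_u(c)
\le P\prod_{u\sim v}\Bigl(\qsum_c\lambda_v(c)\,Q_u(c)^a\Bigr)^{1/a}\,.
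\]
It remains to show that the sum belonging to $u$ is at most $P_u^a$.
Let $m=d_u$.
If $m=1$, then~\eqref{eq:condition}, applied to the center of a star, shows that the sum equals $B_{a,1}(\lambda_u,\lambda_v)=P_u^a$.
If $m\ge2$, we apply H\"older's inequality with $m-1$ factors and then Lemma~\ref{lem:local}, which is applicable because $d_z\le a$:
\begin{align*}
\qsum_c\lambda_v(c)\,Q_u(c)^a
&\le\prod_{z\in N(u)\setminus\{v\}}\Bigl(\qsum_c\lambda_v(c)\,B_{d_z,m-1}\bigl((\lambda_u)^c,\lambda_z\bigr)^{a/d_z}\Bigr)^{1/(m-1)}\\
&\le B_{a,m}(\lambda_u,\lambda_v)^{1/m}\prod_{z\in N(u)\setminus\{v\}}B_{d_z,m}(\lambda_u,\lambda_z)^{a/(d_zm)}=P_u^a\,.
\end{align*}
This completes the induction.
\qed

\subsection{Proof of Lemma~\ref{lem:local}}

Let $A$ be the union of the three supports, so that $|A|\le3\Delta$.
Every expression below is $A$-symmetric as a function of all its color variables, free or summed.
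We apply inequalities only to expressions with at most $m+b\le2\Delta$ such variables.
Since $5\Delta\le\Delta^3\le q$, Lemma~\ref{lem:qsum} justifies each use of the H\"older and Cauchy--Schwarz inequalities.

Put $r=a/b\ge1$.
For $\mathbf c=(c_1,\dotsc,c_i)$ write $\alpha(\mathbf c)=\prod_h\alpha(c_h)$, and let $\beta^{\mathbf c}=(\cdots(\beta^{c_1})\cdots)^{c_i}$.
For $0\le i\le m$ define the positive number
\[
M_i:=\qsum_{\mathbf c\in\NN^i}\alpha(\mathbf c)\,B_{b,m-i}(\beta^{\mathbf c},\gamma)^r\,.
\]
Then $M_0=B_{b,m}(\beta,\gamma)^r$, and $M_1$ is the left-hand side in the lemma.
Also $B_{b,0}(\beta^{\mathbf c},\gamma)^r=\|\beta^{\mathbf c}\|^a$, so $m$ applications of~\eqref{eq:condition} give $M_m=B_{a,m}(\beta,\alpha)$.
The lemma thus says that $M_1\le M_m^{1/m}M_0^{(m-1)/m}$, and it suffices to prove
\begin{equation}\label{eq:logconvex}
M_i^2\le M_{i-1}M_{i+1}\qquad\text{for }1\le i\le m-1\,.
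\end{equation}

For $\mathbf t\in\NN^b$ and a color $c$, put
\[
H_c(\mathbf t):=w^{|\{h\,:\,t_h=c\}|}\qquad\text{and}\qquad L(\mathbf t):=\|\gamma^{\mathbf t}\|>0\,.
\]
Applying~\eqref{eq:condition} to each of the $b$ vertices on the first side shows that, for $\mathbf c\in\NN^i$,
\begin{equation}\label{eq:expand}
B_{b,m-i}(\beta^{\mathbf c},\gamma)=\qsum_{\mathbf t\in\NN^b}\beta(\mathbf t)\,L(\mathbf t)^{m-i}\prod_{h=1}^iH_{c_h}(\mathbf t)\,.
\end{equation}
Now fix $1\le i\le m-1$ and $\mathbf c\in\NN^{i-1}$, and define the bilinear form
\[
\langle g,g'\rangle:=\qsum_{\mathbf t\in\NN^b}g(\mathbf t)\,g'(\mathbf t)\,\beta(\mathbf t)\,L(\mathbf t)^{m-i-1}\prod_{h=1}^{i-1}H_{c_h}(\mathbf t)\,.
\]
By~\eqref{eq:expand}, the numbers $\langle L,L\rangle$, $\langle H_c,L\rangle$, and $\langle H_c,H_{c'}\rangle$ are partition functions, and hence positive.
Set
\[
S_0:=\langle L,L\rangle^r\,,\qquad
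S_1:=\qsum_c\alpha(c)\langle H_c,L\rangle^r\,,\qquad
S_2:=\qsum_{c,c'}\alpha(c)\alpha(c')\langle H_c,H_{c'}\rangle^r\,.
\]
These depend on $\mathbf c$, and by~\eqref{eq:expand} they satisfy
\begin{equation}\label{eq:MS}
M_{i-1+j}=\qsum_{\mathbf c\in\NN^{i-1}}\alpha(\mathbf c)\,S_j\qquad\text{for }j=0,1,2\,.
\end{equation}

Define
\[
D(\mathbf t):=\qsum_c\alpha(c)\langle H_c,L\rangle^{r-1}H_c(\mathbf t)\,.
\]
Exchanging the order of summation gives $S_1=\langle D,L\rangle$.
The same exchange, followed by H\"older's inequality, gives
\[
\langle D,D\rangle
=\qsum_{c,c'}\alpha(c)\alpha(c')\bigl(\langle H_c,L\rangle\langle H_{c'},L\rangle\bigr)^{r-1}\langle H_c,H_{c'}\rangle
\le S_1^{2-2/r}S_2^{1/r}\,.
\]
By the Cauchy--Schwarz inequality,
\[
S_1^2\le\langle L,L\rangle\langle D,D\rangle\le S_0^{1/r}S_1^{2-2/r}S_2^{1/r}\,,
\]
and therefore $S_1\le\sqrt{S_0S_2}$.
Substituting this into~\eqref{eq:MS} and applying the Cauchy--Schwarz inequality to the sum over $\mathbf c$ proves~\eqref{eq:logconvex}.
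\qed

\section{Conclusions}\label{sec:conc}

Theorem~\ref{thm:main,clique} settles the clique problem for the random cluster model for all $q>0$ and $w\ge1$.
The triangle-free bound~\eqref{eq:biclique} is now known for integer $q$, by~\cite{SSSZ20}, and for real $q\ge\Delta^3$.
The main problem left open is to prove it for non-integer $q$ between $1$ and $\Delta^3$.
We also do not claim an extension of the low-temperature algorithm of~\cite{CDFKPY22} to real $q$, since its analysis counts colorings at a second point.

\subsection{Barriers to improving Theorem~\ref{thm:main,tutte}}

The graph must be simple.
For two vertices joined by $d\ge2$ parallel edges, $Z\sim qw^d$ as $w\to\infty$.
The right-hand side of~\eqref{eq:clique} is asymptotic to $q^{2/(d+1)}w^d$, which is smaller when $q>1$.

The factor $(x-1)^{k(E)}$ in the definition of $Y$ cannot be omitted either.
Without it, letting $x\to1$ with $y=1$ would give a lower bound of $3^{n/3}$ on the number of spanning trees of the $n$-cycle, which has only $n$.

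\subsection{Potential barriers to improving Theorem~\ref{thm:main,biclique}}

The maximum principle depends on~\eqref{eq:f0}: if $s_v=0$, then the clique associated with $v$ carries no boundary condition at all.
The complete bipartite graph associated with an edge $uv$ also carries the field of $u$.
The analogue of $\pi_v$ can then exceed $1/(x-1)$ although $s_v=0$, and Lemma~\ref{lem:Y}(\ref{itm:bdry}) no longer implies~\eqref{eq:firstorder}.

On the other hand, the induction of Section~\ref{sec:colors} cannot be extended to all $q\ge1$ by simply allowing more than $q$ colors.
Let $G$ be a path with three edges and middle edge $uv$, and take $q=1$ and $w>1$.
Put $\lambda_u(1)=\lambda_v(2)=1+\eps$, and let all other values of the fields be $1$.
Writing $p=1-1/w$, a direct expansion gives
\begin{align*}
Z_\lambda(G)&=w^3(1+\eps)^2\bigl(1-p\,\eps^2+O(\eps^3)\bigr)\,,\\
\Phi_\lambda(G)&=w^3(1+\eps)^2\bigl(1-(p+(1-p)p^3)\,\eps^2+O(\eps^3)\bigr)\,.
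\end{align*}
Here $p+(1-p)p^3$ is the probability that two adjacent vertices of $K_{2,2}$ are connected when each edge is kept with probability $p$.
So $Z_\lambda(G)>\Phi_\lambda(G)$ for small $\eps>0$, and by continuity this persists for $q$ slightly larger than $1$.

\appendix
\section{Details for the proof of Corollary~\ref{cor:maxdeg}}\label{app:maxdeg}

Fix $q\ge1$ and $w\ge1$.
For a graph $H$ put $\varphi(H):=\log\bigl(Z(H)/q^{|V(H)|}\bigr)$.
This is unchanged by adding isolated vertices, so we may regard $\varphi$ as a function of an edge set, with $\varphi(\emptyset)=0$.

\begin{lemma}\label{lem:density}
If $H$ is edge-transitive and $H'$ is a subgraph of $H$, then
\[
|E(H)|\,\varphi(H')\le|E(H')|\,\varphi(H)\,.
\]
\end{lemma}

\begin{proof}
For $S\subseteq E(H)$, let $\mu_S$ be the probability measure on subsets $F\subseteq S$ proportional to $(w-1)^{|F|}q^{k(F)}$.
If $e=uv\notin S$, then
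\[
\varphi(S\cup\{e\})-\varphi(S)=\log\Bigl(1+\frac{w-1}{q}\bigl(1+(q-1)\,\mu_S(u\leftrightarrow v)\bigr)\Bigr)\,,
\]
where $u\leftrightarrow v$ is the event that $u$ and $v$ lie in the same component.
The FKG inequality~\cite[Theorem~3.8]{Grimmett06} states that, for $q\ge1$, increasing events are positively correlated under $\mu_S$.
If $S'\subseteq S$, then $\mu_{S'}$ is $\mu_S$ conditioned on the decreasing event $F\subseteq S'$, so $\mu_{S'}(u\leftrightarrow v)\le\mu_S(u\leftrightarrow v)$.
The increment above is therefore nondecreasing in $S$.

Order the edges of $H$, and let $\delta_e$ be the increment of $\varphi$ when $e$ is added to the set of all earlier edges.
It follows that $\varphi(S)\le\sum_{e\in S}\delta_e$ for every $S\subseteq E(H)$, with equality for $S=E(H)$.
Now take $S$ to be the image of $E(H')$ under a uniformly random automorphism of $H$, and take expectations.
\end{proof}

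Theorem~\ref{thm:main,clique} and Lemma~\ref{lem:density} give
\[
\varphi(G)\le\sum_{v\in V}\frac{\varphi(K_{d_v+1})}{d_v+1}
\le\sum_{v\in V}\frac{d_v\,\varphi(K_{\Delta+1})}{\Delta(\Delta+1)}
=\frac{2m\,\varphi(K_{\Delta+1})}{\Delta(\Delta+1)}\,,
\]
which is the first claim of the corollary.
For the second we may delete any isolated vertices, after which $\sum_{uv\in E}(d_u+d_v)/(d_ud_v)=|V|$.
Theorem~\ref{thm:main,biclique} and Lemma~\ref{lem:density} then give
\[
\varphi(G)\le\sum_{uv\in E}\frac{\varphi(K_{d_u,d_v})}{d_ud_v}\le\frac{m\,\varphi(K_{\Delta,\Delta})}{\Delta^2}\,,
\]
as required.
\qed

\end{document}
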